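\documentclass[10pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Tm}{T^\e_{\max}}
\newcommand{\free}{\mathrm{free}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sub and supercritical focusing of spherical pulses]
{Sub and supercritical focusing of spherical pulses in
$\R^{1+3}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carles and Rauch showed that a focusing spherical pulse of a semilinear
wave equation behaves linearly when its amplitude is subcritical, and
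that at supercritical amplitude it is absorbed or becomes unbounded,
according to the sign of the nonlinearity. We give short,
self-contained proofs of these results. The supercritical theorem is
deduced from a scalar differential inequality along the incoming rays
and a maximum principle, without approximate solutions, stability
estimates or energy estimates. The subcritical theorem follows from one
Picard iteration.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p>1$, $\alpha\ge0$, $a\in\C$ and $r_0>0$. We are concerned with
the limit $\e\to0$ in the Cauchy problem
\begin{equation}\label{eq:wave}
\left\{
\begin{aligned}
&(\pa_t^2-\Delta_x)u^\e+a\,\e^\alpha|\pa_tu^\e|^{p-1}\pa_tu^\e=0,
\qquad t\ge0,\ x\in\R^3,\\
&u^\e\big|_{t=0}=\e U_0\Big(r,\frac{r-r_0}{\e}\Big),\qquad
\pa_tu^\e\big|_{t=0}=U_1\Big(r,\frac{r-r_0}{\e}\Big).
\end{aligned}
\right.
\end{equation}
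Here $r=|x|$, and the profiles $U_j(r,z)$ are real, smooth, and zero
for $|z|\ge z_0$. The data occupy a shell of half-width
$$h:=z_0\e,$$
and we always assume $\e\le1$ and $h<r_0$. They split into an outgoing
pulse and an incoming one, which reaches the origin near $t=r_0$. The
factor $\e^\alpha$ measures the amplitude: it disappears when $u^\e$ is
multiplied by $\e^{\alpha/(p-1)}$.

Carles and Rauch described the four possible regimes in
\cite{CR1,CR2,CR3}.
\begin{center}
\medskip
\begin{tabular}{|l|l|c|}
\hline
Parameters & Effect of the nonlinearity & Reference\\
\hline
$\alpha>\max(0,p-2)$ & none at leading order & \cite{CR3}\\
$\alpha=0$, $p<2$ & along the rays only & \cite{CR1}\\
$\alpha=p-2>0$ & scattering at the focus & \cite{CR2}\\
$\alpha<p-2$, or $\alpha=0=p-2$ & absorption or unboundedness &
\cite{CR3}\\
\hline
\end{tabular}
\medskip
\end{center}
In the last line $a$ is real. For periodic profiles, absorption at a
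caustic had been found earlier by Joly, M\'etivier and Rauch
\cite{JMR1,JMR2}. Our purpose is to give simpler proofs of the two
theorems of \cite{CR3}, which cover the first and last lines.

We keep the unknowns of that paper,
$v^\e_\mp:=(\pa_t\pm\pa_r)(ru^\e)$. They satisfy
$v_-^\e+v_+^\e=2r\pa_tu^\e$ and
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&(\pa_t\pm\pa_r)v_\pm^\e=\e^\alpha r^{1-p}g(v_-^\e+v_+^\e)
\quad(r>0),\qquad g(y):=-a2^{-p}|y|^{p-1}y,\\
&(v_-^\e+v_+^\e)\big|_{r=0}=0,\\
&v_\mp^\e\big|_{t=0}=(P_\mp\pm\e P_1)\Big(r,\frac{r-r_0}{\e}\Big),
\end{aligned}
\right.
\end{equation}
with $P_\mp:=rU_1\pm r\pa_zU_0$ and $P_1:=U_0+r\pa_rU_0$. We shall see
that \eqref{eq:system} has a unique maximal $C^1$ solution, defined for
$0\le t<\Tm$. Let $(v_\pm^\e)_\free$ be the solution obtained when $g$
and $P_1$ are replaced by zero.

\begin{theo}[Subcritical case, \cite{CR3}]\label{th:sub}
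Let $a\in\C$ and $\alpha>\max(0,p-2)$. Put $I=[0,\infty)$ if $p>2$, and
$I=[0,T]$ with an arbitrary fixed $T>0$ if $p\le2$. For all small $\e$,
problem \eqref{eq:system} has a unique solution in $C^1(I\times\R_+)$,
and
$$
\sum_{j=0,1}\big\|(\e\pa_t)^j\big(v_\pm^\e-(v_\pm^\e)_\free\big)
\big\|_{L^\infty(I\times\R_+)}=
\begin{cases}
O(\e+\e^{\alpha+2-p})&\text{if }p>2,\\
O(\e+\e^\alpha|\log\e|)&\text{if }p=2,\\
O(\e+\e^\alpha)&\text{if }1<p<2.
\end{cases}
$$
\end{theo}

In the supercritical regime, set $\ell:=\e^{\alpha/(p-2)}$, with
$\ell:=1$ when $\alpha=0$. For $0<\lambda<r_0$, define
$$
T(\lambda,\e):=r_0-z_0\e-\lambda\ell,\qquad
m(\lambda):=\Big((p-1)|a|2^{-p}\int_\lambda^{r_0}s^{1-p}\,ds
\Big)^{-\frac1{p-1}}.
$$
At time $T(\lambda,\e)$, the front of the incoming pulse is still at
distance $\lambda\ell$ from the origin. As $\lambda\to0$, $m(\lambda)$
tends to zero, like $\lambda^{(p-2)/(p-1)}$ if $p>2$ and like
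$1/|\log\lambda|$ if $p=2$.

\begin{theo}[Supercritical case, \cite{CR3}]\label{th:super}
Let $0\le\alpha<p-2$ or $\alpha=0=p-2$.

\noindent$\bullet$ If $a>0$, then $\Tm=\infty$, and for
$0<\lambda<r_0$,
\begin{equation}\label{eq:absorb}
\limsup_{\e\to0}\ \sup_{T\ge T(\lambda,\e)}
\|v_\pm^\e(T)\|_{L^\infty(0\le r\le T)}\le m(\lambda).
\end{equation}
In particular the left side tends to zero with $\lambda$, and
$\|v_\pm^\e(T)\|_{L^\infty(0\le r\le T)}\to0$ as $\e\to0$, uniformly in
$T\ge r_0$.

\noindent$\bullet$ If $a<0$ and $P_-(r_0,\cdot)\not\equiv0$, then the
family $(v_-^\e,v_+^\e)$ is unbounded on $[0,T^*]\times\R_+$ for
$T^*=r_0$. In fact, as soon as
$m(\lambda)<\|P_-(r_0,\cdot)\|_{L^\infty}$,
\begin{equation}\label{eq:unbounded}
\sup\Big\{\max_\pm\|v_\pm^\e(t)\|_{L^\infty}:\
0\le t\le T(\lambda,\e),\ t<\Tm\Big\}\longrightarrow\infty
\quad\text{as }\e\to0.
\end{equation}
\end{theo}

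\begin{rema}
The hypothesis $P_-(r_0,\cdot)\not\equiv0$ says that there is an
incoming pulse. It is implicit in \cite{CR3}, where it is what makes
the incoming approximate solution blow up, and the zero solution shows
that some such hypothesis is needed. It is also noted in \cite{CR3}
that a large outgoing pulse may cause the unboundedness. We cover that
case at the end of Section~\ref{sec:super}.
\end{rema}

The only earlier proof of Theorem~\ref{th:super} that we know is the
one in \cite{CR3}. It constructs a nonlinear approximate solution,
justifies it by a stability estimate and a bootstrap, and then uses
$L^q$ energy inequalities with $q\to\infty$. Along the way it describes
the pulse up to time $T(\lambda,\e)$. We do not recover that
description, because the theorem does not require it. For either sign
of $a$, a uniform bound on the exact solution is available from the
start: it is automatic when $a>0$, and it is the assumption to be
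contradicted when $a<0$. Given this bound, $v_+^\e$ is small inside the
incoming pulse, which it crosses in time $O(\e)$. On each incoming ray,
$v_-^\e$ then obeys a scalar differential inequality. This forces it to
be small at the end of the ray if $a>0$, and at the beginning if $a<0$.

For Theorem~\ref{th:sub}, the proof in \cite{CR3} takes a linear
estimate, local existence and small data global existence from
\cite{CR2}, and uses different existence arguments for $p>2$ and
$p\le2$. (The rescaling used there for $p>2$ has an abstract version,
due to Carles and Lannes \cite{CL}, in which the small data result is a
hypothesis.) Here one iteration gives existence and the error bounds
for all $p$.

Several ingredients are borrowed, although all are proved below. The
use of ordinary differential equations along rays, and of the short
crossing time, comes from \cite{CR1,CR3}, where it concerns the
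approximate solution. The weight $r+\e$ in \eqref{eq:weight} comes from
\cite{CR2,CR3}. The maximum principle is a local form of the $L^\infty$
contraction for one-dimensional damped waves, for which see Haraux
\cite{Ha}, Amadori and Aqel \cite{AA}, and the $L^q$ estimates of
\cite{CR3}. Our derivation of global existence from it follows Wakasa
and Yordanov \cite{WY}.

Section~\ref{sec:general} contains the maximum principle and the
differential inequality, and Section~\ref{sec:exist} the existence
theory. Sections~\ref{sec:sub} and~\ref{sec:super} are devoted to the
two theorems.

\section{Two general estimates}\label{sec:general}

For a function $w(t,r)$ with $r\in\R$, write $\check w(t,r):=w(t,-r)$
and $Lw:=(\pa_t-\pa_r)w$.

\begin{defin}
A point $(t,r)$ of a set $K\subset\R^2$ is an \emph{entry point} of $K$
if $(t-s,r+s)\notin K$ for all small $s>0$.
\end{defin}

\begin{lem}\label{lem:max}
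Let $w\in C^1([0,T]\times\R)$ be real and satisfy $Lw=-c\,(w-\check w)$
for some function $c\ge0$. Let $K\subset[0,T]\times\R$ be compact and
symmetric under $r\mapsto-r$. If $|w|\le A$ at the entry points of $K$,
then $|w|\le A$ on $K$. In particular,
$\|w(t)\|_{L^\infty}\le\|w(0)\|_{L^\infty}$.
\end{lem}

\begin{proof}
Let $\eta>0$, and consider a point where $w^2-\eta t$ attains its
maximum over $K$. By symmetry $|\check w|\le|w|$ at this point, so
$$L(w^2-\eta t)=-2c\,(w^2-w\check w)-\eta<0$$
there. It must therefore be an entry point. Hence $w^2\le A^2+\eta T$
on $K$, and we let $\eta\to0$. For the last assertion take
$K=\{0\le t\le T,\ |r|\le R-t\}$ with $R$ large, whose entry points lie
on $t=0$.
\end{proof}

The second lemma is the classical blow-up bound for $y'=y^p$, with a
perturbation.

\begin{lem}\label{lem:ode}
Let $y\in C^1([t_0,t_1])$ be real and satisfy
$y'=\sigma\kappa\,|y+e|^{p-1}(y+e)$, where $\sigma=\pm1$, $\kappa(t)>0$
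is continuous, and $-\delta\le e(t)\le\delta$. Then the number
$$\delta+\Big((p-1)\int_{t_0}^{t_1}\kappa\Big)^{-\frac1{p-1}}$$
bounds $|y(t_0)|$ if $\sigma=1$, and bounds $|y(t_1)|$ if $\sigma=-1$.
\end{lem}

\begin{proof}
Reversing time and changing the signs of $y$ and $e$ if necessary, we
may assume $\sigma=1$ and $y(t_0)>\delta$. As long as $y>\delta$ we
have $y'\ge\kappa\,(y-\delta)^p>0$, so this holds on the whole
interval. Integration gives
\begin{equation}\label{eq:ode}
(y(t_0)-\delta)^{1-p}\ge(y(t_1)-\delta)^{1-p}
+(p-1)\int_{t_0}^{t_1}\kappa,
\end{equation}
and we drop the first term on the right.
\end{proof}

\section{Existence results}\label{sec:exist}

The usual reflection removes the boundary. For $r\ge0$, put
$$V(t,r):=v_-^\e(t,r),\qquad V(t,-r):=-v_+^\e(t,r).$$
Then \eqref{eq:system} becomes a single equation on the line,
\begin{equation}\label{eq:scalar}
LV=\e^\alpha N(V),\qquad V\big|_{t=0}=V_0,
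\end{equation}
where, for $f\in C^1(\R)$,
$$
N(f):=r\,g(Df),\qquad
Df(r):=\frac{f(r)-f(-r)}{r}=\int_{-1}^1f'(sr)\,ds.
$$
The two problems have the same $C^1$ solutions. Indeed, for a $C^1$
solution of \eqref{eq:system}, the boundary condition makes $V$ and
$\pa_tV$ continuous across $r=0$ and makes the right side $O(r)$, so
that $\pa_rV$ is continuous as well. The converse is clear.

Let $\|f\|_\e:=\|f\|_{L^\infty}+\e\|f'\|_{L^\infty}$. The two
expressions for $Df$ give
\begin{equation}\label{eq:weight}
(|r|+\e)\,|Df(r)|\le2\|f\|_\e.
\end{equation}
The map $g$ is $C^1$ on $\C=\R^2$ and homogeneous of degree $p$, so
$g'(y)y=p\,g(y)$. Thus, for $r\ne0$,
\begin{equation}\label{eq:derivative}
\pa_rN(f)=(1-p)\,g(Df)+g'(Df)\big(f'(r)+f'(-r)\big).
\end{equation}
The right side is continuous at $r=0$, hence $N(f)\in C^1(\R)$. From
\eqref{eq:weight}, \eqref{eq:derivative} and the mean value inequality,
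with $C=C(a,p)$,
\begin{align}
|N(f)|+\e|\pa_rN(f)|&\le C\,|Df|^{p-1}\|f\|_\e,\label{eq:tame}\\
|N(f_1)-N(f_2)|&\le C\big(|Df_1|^{p-1}+|Df_2|^{p-1}\big)
\max_\pm|(f_1-f_2)(\pm r)|.\label{eq:lip}
\end{align}

Uniqueness follows at once. Given two $C^1$ solutions and
$t_1,r_1\ge0$, let $d(t)$ be the largest modulus of their difference on
the set $\big||r|-r_1\big|\le t_1-t$. Integrating \eqref{eq:lip} along
characteristics gives $d(t)\le d(0)+C'\int_0^td$, so $d\equiv0$ if
$d(0)=0$. Comparison with the zero solution shows in particular that
the solution of \eqref{eq:system} satisfies
\begin{equation}\label{eq:support}
v_\pm^\e(t,r)=0\qquad\text{if }|r-r_0|\ge t+h.
\end{equation}

Existence is governed by the quantity
$$\omega(\e,T):=\e^\alpha\int_{-T}^T(|r|+\e)^{1-p}\,dr.$$

\begin{prop}\label{prop:picard}
There is $C_0=C_0(a,p)$ with the following property. Let
$V_0\in C^1(\R)$ with $\|V_0\|_\e\le R$, and let $0<T<\infty$ satisfy
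$C_0R^{p-1}\omega(\e,T)\le1/2$. Then \eqref{eq:scalar} has a solution
$V\in C^1([0,T]\times\R)$, and
\begin{equation}\label{eq:close}
\sup_{0\le t\le T}\|V(t)-V_0(\cdot+t)\|_\e\le C_0R^p\omega(\e,T)\le R.
\end{equation}
\end{prop}

\begin{proof}
Define $C^1$ functions by $W_0(t,r):=V_0(r+t)$ and
$$W_{n+1}(t,r):=V_0(r+t)+\e^\alpha\int_0^tN(W_n)(s,r+t-s)\,ds.$$
If $W_n$ satisfies \eqref{eq:close}, then $\|W_n(t)\|_\e\le2R$, and
\eqref{eq:weight} yields
\begin{equation}\label{eq:integral}
\e^\alpha\int_0^t|DW_n|^{p-1}(s,r+t-s)\,ds\le(4R)^{p-1}\omega(\e,T).
\end{equation}
For $C_0$ large enough, \eqref{eq:tame} then shows that $W_{n+1}$
satisfies \eqref{eq:close}, so all the iterates do. Likewise
\eqref{eq:lip} shows that the iteration contracts by a factor $1/2$ in
$L^\infty$, whence $\|W_{n+1}-W_n\|_{L^\infty}\le2^{-n}R$.

It remains to sum $b_n:=\|\pa_r(W_{n+1}-W_n)\|_{L^\infty}$. On bounded
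sets, $g$ and $g'$ are H\"older continuous with exponent
$\theta:=\min(p-1,1/2)$. Since $|DW_n|\le4R/\e$ and
$|DW_n-DW_{n-1}|\le2^{2-n}R/|r|$, formula \eqref{eq:derivative} gives
$$
|\pa_rN(W_n)-\pa_rN(W_{n-1})|\le
C|DW_n|^{p-1}b_{n-1}+C_{\e,R}\,2^{-n\theta}|r|^{-\theta}.
$$
By \eqref{eq:integral} and the local integrability of $|r|^{-\theta}$,
we get $b_n\le\frac12b_{n-1}+C_{\e,R,T}\,2^{-n\theta}$, so
$\sum b_n<\infty$. Thus $W_n$, $\pa_rW_n$ and
$\pa_tW_n=\pa_rW_n+\e^\alpha N(W_{n-1})$ converge uniformly, and the
limit of $W_n$ is the required solution.
\end{proof}

For fixed $\e$, $\omega(\e,T)\to0$ as $T\to0$. Hence \eqref{eq:system}
has a maximal $C^1$ solution, which is real if $a$ is real, and which
can be continued as long as $\|V(t)\|_\e$ stays bounded. By
\eqref{eq:tame} and Gronwall's lemma, a bound on $DV$ over a finite
time interval gives a bound on $\|V(t)\|_\e$. Therefore
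\begin{equation}\label{eq:criterion}
\Tm<\infty\quad\Longrightarrow\quad
DV\text{ is unbounded on }[0,\Tm)\times\R.
\end{equation}

\begin{cor}\label{cor:life}
\textup{(i)} If $\Tm<r_0-h$, then $V$ is unbounded on
$[0,\Tm)\times\R$.

\noindent\textup{(ii)} If $a>0$, then $\Tm=\infty$ and
$\|V(t)\|_{L^\infty}\le\|V_0\|_{L^\infty}$ for all $t\ge0$.
\end{cor}

\begin{proof}
(i) By \eqref{eq:support}, $V$ vanishes for $|r|\le r_0-h-\Tm$. A bound
on $V$ would thus give a bound on $DV$, contrary to
\eqref{eq:criterion}.

(ii) Since $g$ is decreasing on $\R$, Lemma~\ref{lem:max} applies to
the difference of any two real solutions. Comparing $V$ with $0$ gives
the stated bound. Comparing $V$ with $V(\cdot+s,\cdot)$, dividing by
$s$ and letting $s\to0$ gives
$\|\pa_tV(t)\|_{L^\infty}\le\|\pa_tV(0)\|_{L^\infty}$. As $N(V)$ is odd
in $r$, equation \eqref{eq:scalar} implies
$\pa_r(V-\check V)=\pa_t(V+\check V)$. Hence
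$|DV|\le2\|\pa_tV(0)\|_{L^\infty}$, and $\Tm=\infty$ by
\eqref{eq:criterion}.
\end{proof}

\section{The subcritical case}\label{sec:sub}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
The data in \eqref{eq:system} satisfy $\|V_0\|_\e\le R$ with $R$
independent of $\e$. The reflected free solution $V_\free$ is a
function of $r+t$, and it differs from $V_0(r+t)$ only by the term
coming from $\e P_1$, whose norm $\|\cdot\|_\e$ is $O(\e)$. Moreover,
$$
\omega(\e,T)\le
\begin{cases}
\frac2{p-2}\,\e^{\alpha+2-p}&\text{if }p>2,\\[2pt]
2\e^\alpha\log(1+T/\e)&\text{if }p=2,\\[2pt]
\frac2{2-p}\,\e^\alpha(T+1)^{2-p}&\text{if }1<p<2.
\end{cases}
$$
This tends to zero with $\e$, uniformly in $T$ when $p>2$. For small
$\e$, Proposition~\ref{prop:picard} and uniqueness therefore give a
solution on $I$, and $Z:=V-V_\free$ satisfies
$\|Z(t)\|_\e\le C(\e+\omega(\e,T))$ for $t\le T$. Finally,
$$\e\pa_tZ=\e\pa_rZ+\e^{1+\alpha}N(V),$$
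and the last term is $O(\e^{\alpha+2-p})$ by \eqref{eq:weight} and
\eqref{eq:tame}. In each of the three cases this is within the stated
bound.
\end{proof}

\section{The supercritical case}\label{sec:super}

Let $a$ be real and nonzero. The assumption on $(\alpha,p)$ gives
$$\e^\alpha=\ell^{p-2},\qquad\ell\le1,\qquad\e/\ell\to0.$$
Fix $\lambda\in(0,r_0)$ and take $\e$ so small that $\lambda+4h<r_0$.
We omit the index $\e$ from $v^\e_\pm$ and write
$$
\rho:=\lambda\ell,\qquad\tau:=T(\lambda,\e)=r_0-h-\rho,\qquad
k(r):=|a|2^{-p}\e^\alpha r^{1-p}.
$$
The equations read
\begin{equation}\label{eq:rays}
(\pa_t\pm\pa_r)v_\pm=-\operatorname{sgn}(a)\,k(r)\,
|v_-+v_+|^{p-1}(v_-+v_+).
\end{equation}
Once they have separated, the two pulses travel in the strips (see
Figure~\ref{fig})
$$
S_-:=\{h\le t\le\tau,\ |r+t-r_0|\le h\},\qquad
S_+:=\{t\ge h,\ |r-t-r_0|\le h\}.
$$

\begin{figure}[htbp]
\centering
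\begin{tikzpicture}[scale=0.85]
\fill[black!8] (4,0.3)--(7.7,4)--(0,4)--(0,2.9)--(1.4,2.9)--cycle;
\fill[black!30] (3.4,0.3)--(4,0.3)--(1.4,2.9)--(0.8,2.9)--cycle;
\fill[black!30] (4,0.3)--(4.6,0.3)--(8.3,4)--(7.7,4)--cycle;
\draw[->] (0,0)--(8.8,0) node[right]{$r$};
\draw[->] (0,0)--(0,4.5) node[above]{$t$};
\draw (3.7,0)--(0.8,2.9);
\draw (4.3,0)--(8.3,4);
\draw[very thick] (0,2.9)--(1.4,2.9)--(4,0.3)--(7.7,4);
\draw[dotted] (0.8,0)--(0.8,2.9);
\draw[dotted] (0,0.3)--(3.4,0.3);
\node[left] at (0,0.3) {$h$};
\node[left] at (0,2.9) {$\tau$};
\node[left] at (0,4) {$T$};
\node[below] at (0.8,0) {$\rho$};
\node[below] at (4,0) {$r_0$};
\node at (3.8,2.7) {$K$};
\node at (1.85,1.35) {$S_-$};
\node at (6.2,1.35) {$S_+$};
\end{tikzpicture}
\caption{The two strips, and the half $r\ge0$ of the set $K$ used when
$a>0$.}
\label{fig}
\end{figure}

Given a constant $M$ independent of $\e$, define
$$
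\delta:=(2M)^p\,h\,k(\rho),\qquad
\mu:=\Big((p-1)\int_{\rho+2h}^{r_0-2h}k(r)\,dr\Big)^{-\frac1{p-1}}.
$$
We have $\delta=|a|z_0M^p\lambda^{1-p}\e/\ell$, and the substitution
$r=\ell s$ turns the integral into
$|a|2^{-p}\int_{\lambda+2h/\ell}^{(r_0-2h)/\ell}s^{1-p}\,ds$. Therefore
\begin{equation}\label{eq:limits}
\lim_{\e\to0}\delta=0,\qquad\limsup_{\e\to0}\mu\le m(\lambda).
\end{equation}

\begin{lem}\label{lem:cross}
Suppose that $T<\Tm$ and that $|v_\pm|\le M$ on $[0,T]\times\R_+$.

\noindent\textup{(i)} For $t\le T$, we have $|v_+|\le\delta$ on $S_-$
and $|v_-|\le\delta$ on $S_+$.

\noindent\textup{(ii)} If $T\ge\tau$ and $|\xi-r_0|\le h$, then
$$
|v_-(\tau,\xi-\tau)|\le\delta+\mu\quad\text{if }a>0,\qquad
|v_-(0,\xi)|\le2\delta+\mu\quad\text{if }a<0.
$$
\end{lem}

\begin{proof}
By \eqref{eq:rays}, each of $v_\pm$ changes by at most $\delta$ when
its characteristic is followed for a time at most $h$ within
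$\{r\ge\rho\}$.

(i) From a point of $S_-$, follow the characteristic of $v_+$
backwards. It reaches the line $r+t=r_0-h$ within time $h$, and it
stays in $\{r\ge\rho\}$ because $t\le\tau$. On that line $v_+=0$, by
\eqref{eq:support}. In the same way, the characteristic of $v_-$
through a point of $S_+$ goes back to the line $r-t=r_0+h$, where
$v_-=0$, within time $h$ and inside $\{r\ge r_0\}$.

(ii) For $h\le t\le\tau$, the ray $(t,\xi-t)$ lies in $S_-$, and
$\xi-t$ covers the interval $[\rho+2h,r_0-2h]$. By \eqref{eq:rays}
and~(i), Lemma~\ref{lem:ode} applies on this ray with $y=v_-$, $e=v_+$,
$\kappa(t)=k(\xi-t)$ and $\sigma=-\operatorname{sgn}a$. It gives
$|y(\tau)|\le\delta+\mu$ if $a>0$, and $|y(h)|\le\delta+\mu$ if $a<0$.
Finally $|y(h)-v_-(0,\xi)|\le\delta$, since $\xi-h\ge\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:super}]
\emph{The case $a>0$.} By Corollary~\ref{cor:life}(ii), the solution is
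global and bounded by a constant $M$ independent of $\e$, so
Lemma~\ref{lem:cross} holds for every $T>\tau$. We apply
Lemma~\ref{lem:max} to $V$ on the compact symmetric set
$$
K:=\{0\le t\le T,\ |r|-t\le r_0-h\}\cap
\big(\{|r|+t\ge r_0+h\}\cup\{t\ge\tau\}\big).
$$
Note that $t\ge h$ on $K$. Along $s\mapsto(t-s,r+s)$, the quantity
$|r|+t$ is constant where $r>0$, and $|r|-t$ is constant where $r<0$.
Hence every entry point is of one of three kinds.
\begin{itemize}
\item $r>0$ and $r-t=r_0-h$. Then $(t,r)\in S_+$, and
$|V|=|v_-|\le\delta$.
\item $r<0$, $|r|+t=r_0+h$ and $t\le\tau$. Then $(t,|r|)\in S_-$, and
$|V|=|v_+(t,|r|)|\le\delta$.
\item $t=\tau$ and $|r|\le\rho+2h$. If $|r|\le\rho$, then $V=0$ by
\eqref{eq:support}. Otherwise $(\tau,|r|)\in S_-$, and the two parts of
Lemma~\ref{lem:cross} give $|V|\le\delta+\mu$.
\end{itemize}
Thus $|V|\le\delta+\mu$ on $K$. Since $T$ is arbitrary,
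$$
|v_\pm(t,r)|\le\delta+\mu\qquad
\text{for all }t\ge\tau\text{ and }0\le r\le t+r_0-h,
$$
and \eqref{eq:absorb} follows from \eqref{eq:limits}. The assertion for
$T\ge r_0$ follows because $r_0\ge T(\lambda,\e)$ for every $\lambda$.

\smallskip
\emph{The case $a<0$.} Suppose that the supremum in
\eqref{eq:unbounded} is at most $M$ along a sequence $\e\to0$. Then
$\Tm>\tau$ by Corollary~\ref{cor:life}(i). Lemma~\ref{lem:cross}(ii),
with $T=\tau$, gives $|v_-(0,r_0+\e z)|\le2\delta+\mu$ for $|z|\le z_0$.
In the limit, $|P_-(r_0,z)|\le m(\lambda)$ for all $z$, which
contradicts the choice of $\lambda$.
\end{proof}

\begin{rema}
Here is the outgoing case mentioned in the introduction. Let $a<0$ and
$\alpha=0$, and suppose that $B:=|P_+(r_0,z)|>0$ satisfies
$$B^{1-p}=(p-1)\int_{r_0}^{r_0+T^*}k(r)\,dr$$
for some $z$ and some $T^*\le r_0$. This means that the equation along
the corresponding outgoing ray, with $v_-$ set to zero, blows up at
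time $T^*$. Then the family is unbounded on $[0,T^*]\times\R_+$,
whatever $P_-$ is. Indeed, assume a bound $M$ and fix $0<T<T^*$. For
small $\e$ we have $T<\Tm$ by Corollary~\ref{cor:life}(i). By
Lemma~\ref{lem:cross}(i), inequality \eqref{eq:ode} applies on $[h,T]$
to $y(t)=\pm v_+(t,r_0+\e z+t)$, where the sign is chosen so that
$y(h)\to B$. Letting $\e\to0$ gives
$B^{1-p}\ge M^{1-p}+(p-1)\int_{r_0}^{r_0+T}k$, which fails for $T$
close to $T^*$.
\end{rema}

\end{document}
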